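# The optimal regularizing effect of time integration on generalized Wiener functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a uniformly elliptic diffusion in $\mathbb R^d$ with smooth bounded coefficients. We determine all indices, including endpoints, for which $\Lambda\mapsto\int_{t_0}^T\Lambda(X_t)\,dt$ maps the Bessel potential space $H^s_r$ into the Watanabe space $\mathbb D^\alpha_p$. We treat both $t_0>0$ and $t_0=0$. We also prove a converse regularity theorem, and find the exact Sobolev regularity of the local time and its spatial derivatives in every dimension.

## 1. Introduction

Let $w$ be a $d$-dimensional Wiener process on $[0,T]$, and let
$$dX_t=\sigma(X_t)\,dw_t+b(X_t)\,dt,\qquad X_0=x .$$
We assume that $\sigma,b\in C_b^\infty$ and that $a=\sigma\sigma^*$ is uniformly positive definite. These are hypotheses (H1), (H3), (H4) of Amaba and Ryu [AR]. The generator of $X$ is $L$.

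Let $-N$ be the Ornstein–Uhlenbeck operator. The space $\mathbb D_p^\alpha$ has norm $\|F\|_{p,\alpha}=\|(1+N)^{\alpha/2}F\|_p$, and $H^s_r=(1-\Delta)^{-s/2}L^r(\mathbb R^d)$. Throughout, $p,r\in(1,\infty)$, and $p'$ is the conjugate exponent of $p$. For $0\le t_0<T$ put
$$A\Lambda=\int_{t_0}^T\Lambda(X_t)\,dt .$$
Here $\Lambda(X_t)$ is Watanabe's pull-back of the distribution $\Lambda$, and the integral is a Bochner integral.

### Previous results

The regularization theorem of Amaba and Ryu [AR, Corollary 1.6] states that
$$A(H^s_r)\subset\mathbb D_p^{s+1}\qquad\text{if } t_0>0\text{ and }2\le p<r .$$
To my knowledge this is still the best general result for diffusions. It is the one used for comparison by Amaba and Kratz [AK], who obtain a gain of $1/2$ at $p=2$ for differentiable stationary Gaussian processes. In [AR] the range $p<2$ is left open, and regularization for general diffusions with $t_0=0$ is treated through examples.

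More is known for the local time $A\delta_y$.

- For $d=1$ it lies in $\mathbb D_p^\alpha$ for all $p$ and all $\alpha<1/2$. See Nualart–Vives [NV] and Watanabe [Wa] for Brownian motion, and Airault–Ren–Zhang [ARZ] for smooth semimartingales.
- For Brownian motion with $d\ge2$ and $y\neq x$, it lies in $\mathbb D_2^\alpha$ for $\alpha<1-d/2$ (Imkeller–Weisz [ImW]). Takanobu [Ta] studies this Brownian question for general $p$.
- For diffusions with $t_0=0$, $y\ne x$ and $p\ge2$, [AR, §4.3] obtains $A\delta_y\in\mathbb D_p^\alpha$ for $\alpha<p'-d$ when $d\ge2$, and $A\delta_y'\in\mathbb D_p^\alpha$ for $\alpha<-1$ when $d=1$. The closing remark of that section asks whether these bounds can be raised to $1-d/p'$ and $-1/p'$.

### New results

Define
$$\gamma_d(r,p)=\begin{cases}\min\{1,\ \frac32-\frac1r\},&d=1,\\[3pt] \min\{1,\ 2-\frac2r-(d-2)(\frac1r-\frac1p)_+\},&d\ge2.\end{cases}$$
Call $(r,p,\gamma)$ **admissible** if $\gamma\le\gamma_d(r,p)$, with strict inequality required when $d=2$ and $r\le2<p$.

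**Theorem 1.** Let $s,\alpha\in\mathbb R$, and consider the estimate
$$\|Ag\|_{p,\alpha}\le C\|g\|_{H^s_r}\qquad(g\in\mathscr S(\mathbb R^d)).\tag{1.1}$$

(a) If $t_0>0$, then (1.1) holds if and only if $(r,p,\alpha-s)$ is admissible.

(b) If $t_0=0$, then (1.1) holds if and only if $(r,p,\alpha-s)$ is admissible and $s>d/r-2$.

(c) If $t_0=0$, $(r,p,\alpha-s)$ is admissible, and $\zeta\in C_b^\infty$ vanishes near $x$, then (1.1) holds with $A(\zeta g)$ in place of $Ag$.

Under these conditions, for every $\Lambda\in H^s_r$ the map $t\mapsto\Lambda(X_t)$ is Bochner integrable in $\mathbb D_r^s$, and its integral satisfies the same estimate. In case (c) this applies to $\zeta\Lambda$.

The necessity holds for each individual diffusion. For $r=p\ge2$ the optimal gain is one derivative, with no loss of integrability. For $r=p<2$ it is $3/2-1/p$ when $d=1$ and $2-2/p$ when $d\ge2$. By the closed graph theorem, the inclusion $A(H_r^s)\subset\mathbb D_p^{s+1}$ is false for every $r<2$ and every $p$.

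**Theorem 2.** Let $\Lambda$ be a compactly supported distribution such that $A\Lambda$ exists as a Bochner integral in some space $\mathbb D_q^{-k}$. If $A\Lambda\in\mathbb D_p^\alpha$ and $(r',p',\gamma)$ is admissible, then $\Lambda\in H_r^{\alpha+\gamma-2}$.

In particular, suppose that $t_0>0$ or $x\notin\operatorname{supp}\Lambda$. If $p=2$, or if $d=1$ and $p$ is arbitrary, then
$$A\Lambda\in\mathbb D_p^{s+1}\iff\Lambda\in H_2^s .$$

**Theorem 3.** Put $\alpha_1(p)=1/2$, and $\alpha_d(p)=-(d-2)/p'$ for $d\ge2$. Let $\beta$ be a multi-index. Suppose that $t_0>0$, or that $y\ne x$, or that $d=1$ and $\beta=0$. Then
$$\int_{t_0}^T(\partial^\beta\delta_y)(X_t)\,dt\in\mathbb D_p^\alpha\iff\alpha<\alpha_d(p)-|\beta| .$$

This answers both questions of [AR] affirmatively, and gives strictly larger exponents than those proposed when $p>2$. I have not compared exponents with [Ta], and I claim no priority for the special case of Brownian motion with $\beta=0$.

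**Corollary 4.** Let $t_0=0$.

(i) If $d=1$ and $0<\eta<1$, then $\|A\delta_y-A\delta_z\|_{p,\frac12-\eta}\le C|y-z|^\eta$ for all $y,z\in\mathbb R$.

(ii) If $f\in H_r^\tau$ with $\tau>d/r$, then for large $k$
$$\int_0^T\Big(\|(\sigma^*\nabla f)(X_t)\|_{2,-k}^2+\|(Lf)(X_t)\|_{2,-k}\Big)dt<\infty .$$

For bounded coefficients, (i) extends [AR, Theorem 1.2] to every drift, every $p$, and the endpoint exponent. Part (ii) says that the integrability hypotheses of the distributional Itô formula [AR, Theorem 1.4] hold automatically for such $f$.

**Sources of the method.** The use of Itô's formula to gain a derivative comes from [AR], and interpolation in the order of differentiability goes back to Watanabe [Wa]. Lemma 7 uses a Malliavin-calculus form of local nondeterminism (compare [LO]), followed by Hardy space interpolation as in Bézard's sharp averaging lemma [Bz].

## 2. Preliminaries

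Write $\langle y\rangle=(1+|y|^2)^{1/2}$, $\rho_\nu(y)=\langle y\rangle^{-\nu}$ and $\mathfrak H=L^2([0,T];\mathbb R^d)$. The letter $V$ denotes a separable Hilbert space. Spaces are complexified when we interpolate.

### Facts on Wiener space

We use the following results; see [IW, Chapter V].

For integers $k\ge0$, Meyer's inequalities give $\|F\|_{p,k}\asymp\sum_{j\le k}\|D^jF\|_p$. The divergence $D^*$ maps $\mathbb D_p^{\alpha+1}(\mathfrak H\otimes V)$ boundedly into $\mathbb D_p^\alpha(V)$. The dual of $\mathbb D_p^\alpha$ is $\mathbb D_{p'}^{-\alpha}$.

The spaces $\mathbb D_p^\alpha(V)$ form a complex interpolation scale in $(\alpha,1/p)$, because $\|(1+N)^{i\tau}\|_{L^p\to L^p}\le Ce^{C|\tau|}$ [St1].

If $F\in\mathbb D^\infty(\mathbb R^n)$ is nondegenerate and $G\in\mathbb D^\infty$, integration by parts gives
$$|\mathbb E[e^{i\xi\cdot F}G]|\le C_K\langle\xi\rangle^{-K}\quad\text{for every }K.\tag{2.1}$$
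This is uniform when $F,G$ are bounded in $\mathbb D^\infty$ and the inverse Malliavin matrix of $F$ is bounded in every $L^q$.

For adapted $Z\in\mathbb D^\infty(\mathfrak H)$ we have (compare [Ue] and [AR, §4.1])
$$\Big\|\int_0^TZ_t\cdot dw_t\Big\|_{p,\alpha}\lesssim\|Z\|_{\mathbb D_p^\alpha(\mathfrak H)}.\tag{2.2}$$
Indeed, $(1+N)^{\alpha/2}D^*Z=D^*(2+N)^{\alpha/2}Z$, and $(2+N)^{\alpha/2}Z$ is adapted. Now apply the Burkholder–Davis–Gundy inequality and Meyer's multiplier theorem.

### Facts on the diffusion

For all $q,k$ we have $\|X_{t+h}-X_t\|_{q,k}\lesssim h^{1/2}$. Also $D_uX_t=J_tJ_u^{-1}\sigma(X_u)1_{u\le t}$, where $J$ is the Jacobian of the flow, and $\sup_t(|J_t|+|J_t^{-1}|)$ has all moments [IW]. Hence there is a random variable $\mu>0$, with $1/\mu$ in every $L^q$, such that
$$|D_u(e\cdot X_t)|\ge\mu|e|\qquad(e\in\mathbb R^d,\ u\le t).\tag{2.3}$$

Let $P_t$ be the semigroup of $X$. Its density satisfies Aronson's bounds [Ar]: for $0<t\le T$,
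$$C^{-1}t^{-d/2}e^{-C|y-z|^2/t}\le\pi_t(z,y)\le Ct^{-d/2}e^{-|y-z|^2/(Ct)}.\tag{2.4}$$

For $f\ge0$ put $\kappa(f)=\sup_z\int_0^TP_tf(z)\,dt$. Ordering the times and using the Markov property gives Kac's bound
$$\mathbb E[(Af)^j]\le j!\,\mathbb E[Af]\,\kappa(f)^{j-1}\le j!\,\kappa(f)^j\qquad(j=1,2,\dots).\tag{2.5}$$

### Facts on $\mathbb R^d$

We use the standard embedding, multiplier and interpolation theorems for $H_r^s$ [Tr], and the calculus of pseudodifferential operators with symbols in $S^m_{1,0}$ [St2, Chapter VI]. In particular,
$$\partial^\beta\delta_y\in H_r^s\iff s<-|\beta|-d/r',\tag{2.6}$$
$$\|\rho_{d+1}g\|_{H^{s_0}_{r_0}}\lesssim\|g\|_{H^s_r}\quad\text{if } s-s_0\ge d(1/r-1/r_0)_+ .\tag{2.7}$$
For $r_0\ge r$, (2.7) is the Sobolev embedding. For $r_0<r$ it follows from the Leibniz and Hölder inequalities when $s=s_0$ is a nonnegative integer, and then by duality and interpolation.

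The local Hardy space $h^1=F^0_{1,2}$ embeds in $L^1$. Complex interpolation of Triebel–Lizorkin spaces [FJ] gives
$$[h^1,H_2^{-1}]_\theta=H_p^{-\theta},\qquad 1/p=1-\theta/2,\quad0<\theta<1.\tag{2.8}$$

## 3. The estimate for $t_0>0$

In this section $x=0$, $t_0>0$ and $I=[t_0,T]$. A **weight** is a continuous map $Y:I\to\mathbb D^\infty(V)$ for some $V$. Weights need not be adapted.

All constants depend on $\sigma,b$ only through the ellipticity constant and bounds for their $C_b^k$ norms. They depend on a weight only through bounds for the seminorms $\sup_t\|Y_t\|_{q,k}$. This uniformity is used in Section 4.

By (2.1) and (2.3), the finite measure $\mathbb E[(1+|Y_t|^2)^j;X_t\in dy]$ has a bounded density for each integer $j\ge0$, uniformly in $t\in I$. Therefore
$$\mathbb E\big[|f(X_t)|\,|Y_t|^q\big]\lesssim\|f\|_{L^n}\qquad(t\in I,\ q\ge0,\ 1\le n\le\infty).\tag{3.1}$$

The first lemma shows that an $L^p$ estimate valid for all weights implies estimates of every order.

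**Lemma 5.** Let $\mathcal T$ be one of three operations on $V$-valued processes: evaluation at a time $t\in I$, integration over $I$, or inclusion into $L^2(I;V)$. Suppose that for every weight $Y$,
$$\|\mathcal T(g(X)Y)\|_p\le C_Y\|g\|_{H_r^{-\gamma}}\qquad(g\in\mathscr S).$$
Then $\|\mathcal T(g(X)Y)\|_{p,\alpha}\le C_{Y,\alpha}\|g\|_{H_r^{\alpha-\gamma}}$ for every weight $Y$ and every $\alpha\in\mathbb R$.

*Proof.* Let $\Gamma_t$ be the Malliavin matrix of $X_t$. By (2.3), $U^i_t=\sum_j(\Gamma_t^{-1})_{ij}DX_t^j$ is a weight. The chain rule and the product rule for $D^*$ give
$$D(g(X)Y)=\sum_i\partial_ig(X)\,DX^i\otimes Y+g(X)\,DY,\tag{3.2}$$
$$\partial_ig(X)\,Y=g(X)\,D^*(U^i\otimes Y)-D^*\big(g(X)\,U^i\otimes Y\big).\tag{3.3}$$
Both $D$ and $D^*$ commute with $\mathcal T$.

By (3.2), $D^j(g(X)Y)$ is a sum of terms $\partial^\beta g(X)Y^\beta$ with $|\beta|\le j$ and weights $Y^\beta$. Meyer's inequalities give the claim for $\alpha=2k$, $k\in\mathbb N$.

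For $\alpha=-2k$, write $g=(1-\Delta)^kh$. Iterating (3.3) gives weights $Y^j$, independent of $h$, such that
$$g(X)Y=\sum_{j\le2k}(D^*)^j\big(h(X)Y^j\big).$$
Hence $\|\mathcal T(g(X)Y)\|_{p,-2k}\lesssim\|h\|_{H_r^{-\gamma}}=\|g\|_{H_r^{-2k-\gamma}}$. Interpolating between $-2k$ and $2k$ finishes the proof. ∎

Applying the lemma to (3.1), with $f=|g|^p$ and $n=1$, gives
$$\|g(X_t)Y_t\|_{p,\alpha}\lesssim\|g\|_{H_p^\alpha}\qquad(t\in I).\tag{3.4}$$
By continuity, (3.4) holds for the pull-back of every $g\in H_p^\alpha$.

**Lemma 6.** Assume one of the following:

1. $r=p=2$;
2. $d=1$ and $r=2\le p$;
3. $d=2$ and $2<r\le p$;
4. $d\ge3$, $p>2$ and $d/r=1+(d-2)/p$.

Then, for every weight $Y$ and every $\alpha$,
$$\|g(X)Y\|_{\mathbb D_p^\alpha(L^2(I;V))}\lesssim\|g\|_{H_r^\alpha}.$$

*Proof.* Put $m=p/2$ and $n=r/2$. By Lemma 5 it suffices to prove that, for $f\ge0$,
$$\Big\|\int_If(X_t)|Y_t|^2dt\Big\|_m\lesssim\|f\|_{L^n}.\tag{3.5}$$
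Case 1 is (3.1).

*Cases 2 and 3.* Let $q=2m$. Hölder's inequality in time gives
$$\int_I f(X_t)|Y_t|^2dt\le\Big(\int_If(X_t)|Y_t|^{2q}dt\Big)^{1/q}(Af)^{1/q'} .$$
Estimate both factors in $L^q$, using (3.1) and (2.5). In any dimension, and for any $m,n\in[1,\infty)$, this gives
$$\Big\|\int_If(X_t)|Y_t|^2dt\Big\|_m\lesssim\|f\|_{L^n}^{1/q}\,\kappa(f)^{1/q'}.\tag{3.6}$$
By (2.4), $P_tf\lesssim t^{-d/(2n)}\|f\|_{L^n}$. In cases 2 and 3 we have $n>d/2$, so $\kappa(f)\lesssim\|f\|_{L^n}$ and (3.5) follows.

*Case 4.* Here $(1/n,1/m)$ lies on the line
$$1/n=2/d+(1-2/d)/m.\tag{3.7}$$
For a Borel set $S$ we have $\mathbb E[A1_S]\lesssim|S|$ and
$$\kappa(1_S)\lesssim\int_0^\infty\min(1,t^{-d/2}|S|)\,dt\lesssim|S|^{2/d}.$$
So (2.5) gives $\|A1_S\|_m\lesssim|S|^{1/n}$ at every point of (3.7) with $m$ a positive integer. Since $n\le m$ on this line for $m\ge1$, the Marcinkiewicz theorem for restricted weak type [SW, Chapter V] shows that $A:L^n\to L^m$ is bounded at every point of (3.7) with $1<m<\infty$.

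To insert the weight, choose $q>m$ and define $n_1,m_1$ by
$$\Big(\frac1n,\frac1m\Big)=\frac1q(1,1)+\frac1{q'}\Big(\frac1{n_1},\frac1{m_1}\Big).$$
Then $1<m_1<\infty$. Also $(1/n_1,1/m_1)$ lies on (3.7), because $(1,1)$ does. Hölder's inequality, first in time and then on Wiener space, bounds the left side of (3.5) by
$$\Big\|\int_If^n(X_t)|Y_t|^{2q}dt\Big\|_1^{1/q}\,\big\|A(f^{n/n_1})\big\|_{m_1}^{1/q'}\lesssim\|f\|_{L^n}^{n/q+n/(n_1q')}=\|f\|_{L^n}.\qquad∎$$

**Lemma 7.** For $1<p\le2$, every weight $Y$ and every $\alpha$,
$$\Big\|\int_Ig(X_t)Y_t\,dt\Big\|_{p,\alpha}\lesssim\|g\|_{H_p^{\alpha-(2-2/p)}}.$$

*Proof.* Write $A_Yg$ for the integral. We first show that $\|A_Yg\|_2\lesssim\|g\|_{H_2^{-1}}$.

For $t_0\le t<t+h\le T$ put $Z=(X_{t+h}-X_t)/\sqrt h$. The vectors $(X_t,Z)$ are bounded in $\mathbb D^\infty(\mathbb R^{2d})$, and we claim that they are uniformly nondegenerate. For $e_1,e_2\in\mathbb R^d$ let $\Phi=D(e_1\cdot X_t+e_2\cdot Z)$. Since $DX_t$ vanishes on $(t,t+h]$, (2.3) gives $|\Phi|_{\mathfrak H}\ge\mu|e_2|$. It follows that
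$$\sqrt{t_0}\,\mu|e_1|\le|D(e_1\cdot X_t)|_{\mathfrak H}\le(1+|DZ|/\mu)\,|\Phi|_{\mathfrak H}.$$
These two inequalities prove the claim.

Now $\xi\cdot X_t+\eta\cdot X_{t+h}=(\xi+\eta)\cdot X_t+\sqrt h\,\eta\cdot Z$. So (2.1) gives, for every $K$,
$$\big|\mathbb E\big[e^{i\xi\cdot X_t+i\eta\cdot X_{t+h}}\langle Y_t,Y_{t+h}\rangle_V\big]\big|\lesssim\langle\xi+\eta\rangle^{-K}\langle\sqrt h\,\eta\rangle^{-K}.$$
Take $K=d+2$. Then
$$\int_0^T\langle\sqrt h\,\eta\rangle^{-K}dh\lesssim\langle\eta\rangle^{-2}\lesssim\langle\xi\rangle^{-1}\langle\eta\rangle^{-1}\langle\xi+\eta\rangle .$$
We may take $g$ real. Expanding the square and using Fourier inversion and Young's inequality, we obtain
$$\|A_Yg\|_2^2\lesssim\iint\frac{|\hat g(\xi)|}{\langle\xi\rangle}\,\frac{|\hat g(\eta)|}{\langle\eta\rangle}\,\langle\xi+\eta\rangle^{-d-1}d\xi\,d\eta\lesssim\|g\|^2_{H_2^{-1}}.$$

By (3.1) we also have $\|A_Yg\|_1\lesssim\|g\|_{L^1}\lesssim\|g\|_{h^1}$. Hence (2.8) gives $\|A_Yg\|_p\lesssim\|g\|_{H_p^{-(2-2/p)}}$. Now apply Lemma 5. ∎

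**Proposition 8.** If $(r,p,\gamma)$ is admissible, then for all $\alpha\in\mathbb R$ and $\nu\ge0$,
$$\|Ag\|_{p,\alpha}\lesssim\|\rho_\nu g\|_{H_r^{\alpha-\gamma}}\qquad(g\in\mathscr S).\tag{3.8}$$

*Proof.* Put $\omega=1/\rho_\nu$, so that $\omega(X_t)$ is a weight. Lemma 7 gives (3.8) for the triples $(p,p,2-2/p)$ with $p\le2$.

Next let $(r,p)$ be as in Lemma 6 and let $\gamma=1$. The operator $\tilde L=\omega^{-1}L\omega$ has $C_b^\infty$ coefficients and the same principal part as $L$. Let $Q$ have symbol $-(1+\frac12a(y)\xi\cdot\xi)^{-1}$. Then $Q$ has order $-2$ and $R=1-\tilde LQ$ has order $-1$. Set
$$u=Q(\rho_\nu g),\qquad f=R(\rho_\nu g),\qquad v=\omega^{-1}\sigma^*\nabla(\omega u).$$
These are Schwartz functions, $g=L(\omega u)+\omega f$, and
$$\|u\|_{H_r^{\alpha+1}}+\|v\|_{H_r^\alpha}+\|f\|_{H_r^\alpha}\lesssim\|\rho_\nu g\|_{H_r^{\alpha-1}}.$$
Itô's formula gives
$$Ag=(\omega u)(X_T)-(\omega u)(X_{t_0})-\int_I(\omega v)(X_t)\cdot dw_t+\int_I(\omega f)(X_t)\,dt .$$
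By (2.2) and Lemma 6, the $\mathbb D_p^\alpha$ norms of the last two terms are at most $C(\|v\|_{H_r^\alpha}+\|f\|_{H_r^\alpha})$. In all four cases of Lemma 6 we have $0\le d/r-d/p\le1$, so $H_r^{\alpha+1}\subset H_p^\alpha$. Thus (3.4) controls the first two terms. This proves (3.8) for $(r,p,1)$.

Suppose that (3.8) holds for $(r_0,p_0,\gamma_0)$ and all $\alpha,\nu$. By (2.7) it then holds for $(r,p,\gamma)$ whenever
$$p\le p_0,\qquad\gamma\le\gamma_0-d(1/r-1/r_0)_+ .$$
Every admissible triple is reached from the following choices.

| Case | $(r_0,p_0,\gamma_0)$ |
|---|---|
| $d=1$ | $(2,\max(p,2),1)$ |
| $d\ge2$, $p\le2$ | $(q,q,2-2/q)$ with $q=\min(2,\max(r,p))$ |
| $d=2$, $p>2$ | $(r_0,p,1)$ with $r_0>2$ close to $2$ |
| $d\ge3$, $p>2$ | $(r_0,p,1)$ with $d/r_0=1+(d-2)/p$ |

This completes the proof. ∎

Taking $\nu=0$ proves sufficiency in Theorem 1(a).

## 4. Integration from time zero

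We keep $x=0$. Write $g_\varepsilon(y)=g(\varepsilon y)$ for $0<\varepsilon\le1$.

**Lemma 9.** Let $\nu=d+1+|s|$ and $\theta>(d/r-s)_+$. Let $\zeta\in C_b^\infty$ vanish near $0$. Then, uniformly in $\varepsilon$,
$$\|\rho_\nu g_\varepsilon\|_{H_r^s}\lesssim\varepsilon^{-\theta}\|g\|_{H_r^s},\qquad\|\rho_\nu(\zeta g)_\varepsilon\|_{H_r^s}\lesssim\|g\|_{H_r^s}.$$

*Proof.* Take $\varphi\in C_c^\infty$ equal to $1$ near $0$. Split $g=g^0+g^1$ with $\widehat{g^0}(\xi)=\varphi(\varepsilon\xi)\hat g(\xi)$.

The symbols $\langle\xi\rangle^s(\varepsilon^2+|\xi|^2)^{-s/2}(1-\varphi(\xi))$ satisfy Mikhlin's condition uniformly in $\varepsilon$. Hence $\|g^1_\varepsilon\|_{H_r^s}\lesssim\varepsilon^{s-d/r}\|g\|_{H_r^s}$.

Bernstein's inequality on dyadic frequency blocks gives
$$\|g^0\|_\infty\lesssim\sum_{1\le2^j\le C/\varepsilon}2^{j(d/r-s)}\|g\|_{H_r^s}\lesssim\varepsilon^{-\theta}\|g\|_{H_r^s}.$$
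The spectrum of $g^0_\varepsilon$ lies in a fixed ball, so each of its derivatives obeys the same bound. Multiplying by $\rho_\nu$ gives the first estimate.

For the second, $\rho_\nu\zeta_\varepsilon$ and each of its derivatives are $O(\varepsilon^\nu)$ uniformly on $\mathbb R^d$, while $\|g_\varepsilon\|_{H_r^s}\lesssim\varepsilon^{-d/r-|s|}\|g\|_{H_r^s}$. ∎

**Sufficiency in Theorem 1(b) and (c).** The process $X^\varepsilon_t=\varepsilon^{-1}X_{\varepsilon^2t}$ solves the equation with coefficients $\sigma_\varepsilon$ and $\varepsilon b_\varepsilon$, driven by $w_t^\varepsilon=\varepsilon^{-1}w_{\varepsilon^2t}$. These coefficients satisfy our hypotheses uniformly in $\varepsilon$.

The map $w\mapsto w^\varepsilon$ is linear and preserves Wiener measure. By Mehler's formula, composition with it commutes with the Ornstein–Uhlenbeck semigroup. It therefore preserves all the norms $\|\cdot\|_{p,\alpha}$.

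Apply Proposition 8 and (3.4) to $X^\varepsilon$ on $[T/4,T]$, the latter with the weight $1/\rho_\nu(X^\varepsilon_t)$. This gives
$$\Big\|\int_{\varepsilon^2T/4}^{\varepsilon^2T}g(X_t)\,dt\Big\|_{p,\alpha}\lesssim\varepsilon^2\|\rho_\nu g_\varepsilon\|_{H_r^s},\qquad\|g(X_{\varepsilon^2T})\|_{r,s}\lesssim\|\rho_\nu g_\varepsilon\|_{H_r^s}.\tag{4.1}$$

If $s>d/r-2$, take $\theta<2$ in Lemma 9. Summing the first bound over $\varepsilon=2^{-j}$ proves (1.1). The second bound gives
$$\|g(X_t)\|_{r,s}\lesssim t^{-\theta/2}\|g\|_{H_r^s}.\tag{4.2}$$
With $\zeta g$ in place of $g$, the same argument works with $\theta=0$ for every $s$.

Finally let $g_n\in\mathscr S$ converge to $\Lambda$ in $H_r^s$. By (4.2), or by (3.4) if $t_0>0$, we have $g_n(X_\cdot)\to\Lambda(X_\cdot)$ in $L^1((t_0,T];\mathbb D_r^s)$. So $A\Lambda$ exists as a Bochner integral and equals $\lim Ag_n$. By (1.1) the limit also holds in $\mathbb D_p^\alpha$. Case (c) is identical. ∎

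**Proof of Corollary 4.** For (i), use
$$\|\delta_y-\delta_z\|^2_{H_2^{-1/2-\eta}}\lesssim\int|e^{i(y-z)\xi}-1|^2|\xi|^{-1-2\eta}d\xi=C|y-z|^{2\eta},$$
and apply Theorem 1(b) with $r=2$ and $s=-\frac12-\eta>-\frac32$.

For (ii), apply the second bound in (4.1) with indices $(2,-k)$, followed by (2.7) and Lemma 9. For large $k$ and any $\theta>(d/r-s)_+$, this gives $\|g(X_t)\|_{2,-k}\lesssim t^{-\theta/2}\|g\|_{H_r^s}$. We may take $\theta<1$ for $\sigma^*\nabla f\in H_r^{\tau-1}$, and $\theta<2$ for $Lf\in H_r^{\tau-2}$. ∎

## 5. Necessity in Theorem 1

Let $t_0=0$ and assume (1.1). For $u\in\mathscr S$ we have $u(x)=\mathbb Eu(X_T)-\mathbb EA(Lu)$. By (3.4) and (1.1), $|u(x)|\lesssim\|u\|_{H_r^{s+2}}$. By (2.6) this forces $s>d/r-2$.

It remains to prove admissibility, which we do for all $t_0\ge0$ at once. Translate so that $x\notin[-3,3]^d$. Choose $\zeta\in C_c^\infty((-3,3)^d)$ equal to $1$ on $[-2,2]^d$, and put $A_\zeta g=A(\zeta g)$. It suffices to show that if $A_\zeta:H_r^{\alpha-\gamma}\to\mathbb D_p^\alpha$ is bounded, then $(r,p,\gamma)$ is admissible.

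**Step 1: reduction to $\alpha=0$.** Suppose that the bound holds for an inadmissible triple.

If $\gamma>\gamma_d(r,p)$, choose $\gamma_0<\gamma_d(r,p)$ with $(\gamma+\gamma_0)/2>\gamma_d(r,p)$. We have proved that $A_\zeta:H_r^{-\alpha-\gamma_0}\to\mathbb D_p^{-\alpha}$ is bounded. By interpolation, so is $A_\zeta:H_r^{-(\gamma+\gamma_0)/2}\to L^p$.

Otherwise $d=2$, $r\le2<p$ and $\gamma=2-2/r$. We have proved that $A_\zeta:H_r^{-\alpha-\gamma}\to\mathbb D_2^{-\alpha}$ is bounded. By interpolation, so is $A_\zeta:H_r^{-\gamma}\to L^{p_1}$ for some $p_1>2$.

In both cases we obtain an inadmissible triple with $\alpha=0$. So assume from now on that $\alpha=0$. Decreasing $\gamma$ if necessary, we may also assume that $\gamma\le2$.

Let $u\in C_c^\infty((-2,2)^d)$. Apply the assumed bound to $Lu$. Itô's formula, ellipticity and the lower Burkholder–Davis–Gundy inequality give
$$\big\|\big(A(|\nabla u|^2)\big)^{1/2}\big\|_p\lesssim\|u\|_{H_r^{2-\gamma}}+\|u\|_{L^p}.\tag{5.1}$$
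The last term bounds $u(X_T)$ and $u(X_{t_0})$; note that $u(X_0)=0$. Taking real and imaginary parts extends (5.1) to complex $u$.

**Step 2: oscillation.** Take $u=\chi(y)e^{i\lambda y_1}$ with $\chi$ a fixed nonzero real test function. Then $|\nabla u|^2\ge\lambda^2\chi^2$, so (5.1) gives $\lambda\lesssim\lambda^{2-\gamma}+1$ for large $\lambda$. Hence $\gamma\le1$.

**Step 3: occupation of thin boxes.** For $1\le k\le d$ and $\lambda\ge2$ put
$$S=[-\lambda^{-1},\lambda^{-1}]^k\times[-1,1]^{d-k},\qquad O=A1_S,$$
and
$$\kappa_\lambda=\int_0^T\min\{1,(\lambda\sqrt h)^{-k}\}\,dh\asymp\begin{cases}\lambda^{-1},&k=1,\\ \lambda^{-2}\log\lambda,&k=2,\\ \lambda^{-2},&k\ge3.\end{cases}$$
We claim that
$$\mathbb E[O^q]\ge c_q\,\lambda^{-k}\kappa_\lambda^{q-1}\quad\text{for every }q>0.\tag{5.2}$$

By (2.4), $P_h1_S(z)\lesssim\min\{1,(\lambda\sqrt h)^{-k}\}$ for all $z$, and the reverse inequality holds for $z\in S$. Since $S$ stays away from $x$, we also have $\mathbb EO\lesssim\lambda^{-k}$. Thus (2.5) gives $\mathbb E[O^j]\lesssim\lambda^{-k}\kappa_\lambda^{j-1}$ for $j=1,3$.

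Fix $t_0<t_1<t_2<T$. The lower bounds in (2.4) give
$$\mathbb E[O^2]\ge\int_{t_1}^{t_2}\!\int_S\pi_t(x,z)\int_0^{T-t_2}P_h1_S(z)\,dh\,dz\,dt\gtrsim\lambda^{-k}\kappa_\lambda .$$
So the convex function $\psi(q)=\log(\lambda^k\kappa_\lambda^{1-q}\,\mathbb E[O^q])$ satisfies $\psi(1),\psi(3)\le C$ and $\psi(2)\ge-C$, uniformly in $\lambda$. Write $2$ as a convex combination of $q$ and $3$ if $q<2$, and of $1$ and $q$ if $q>2$. This gives $\psi(q)\ge-C_q$, which is (5.2).

**Step 4: concentration.** Choose $\phi\in C_c^\infty((-2,2))$ with $\phi(t)=2+t$ on $[-1,1]$. Put
$$u(y)=\prod_{i\le k}\phi(\lambda y_i)\prod_{i>k}\phi(y_i).$$
Then $|\nabla u|\ge\lambda$ on $S$. Also $\|u\|_{H_r^\tau}\lesssim\lambda^{\tau-k/r}$ for $\tau\ge0$, by interpolation between integer orders. So (5.1), and (5.2) with $q=p/2$, give
$$\lambda^{1-k/p}\kappa_\lambda^{1/2-1/p}\lesssim\lambda^{2-\gamma-k/r}+\lambda^{-k/p}.$$
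Since $\lambda\kappa_\lambda^{1/2}\gtrsim1$ and $\kappa_\lambda\to0$, the last term can be absorbed into the left side for large $\lambda$. Now let $\lambda\to\infty$.

- For $k=1$ we get $\gamma\le3/2-1/r$.
- For $k=2$ we get $(\log\lambda)^{1/2-1/p}\lesssim\lambda^{2-2/r-\gamma}$. So $\gamma\le2-2/r$, with strict inequality if $p>2$.
- For $k=d\ge3$ we get $\gamma\le2-2/r-(d-2)(1/r-1/p)$.

Together with $\gamma\le1$, these conditions imply admissibility. Theorem 1 is proved. ∎

## 6. The converse theorem and local times

Fix $t_1\in(t_0,T)$. Write $A_1$ for the operator $A$ on $[t_1,T]$, and put
$$Bu=u(X_T)-u(X_{t_1}),\qquad M^u=\int_{t_1}^T(\sigma^*\nabla u)(X_t)\cdot dw_t=Bu-A_1Lu .$$
Every admissible triple satisfies $2-\gamma\ge d(1/r-1/p)_+$. Hence (3.4), (2.7) and Theorem 1(a) give
$$\|M^u\|_{p,\alpha}\lesssim\|u\|_{H_r^{\alpha+2-\gamma}}\tag{6.1}$$
for admissible $(r,p,\gamma)$ and smooth $u$ supported in a fixed compact set.

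The function $G=\int_{t_1}^T\pi_t(x,\cdot)\,dt$ is smooth by (2.1) and positive by (2.4). So $\mathcal Pv=\operatorname{div}(Ga\nabla v)$ is an elliptic operator. For test functions $u,v$, the Itô isometry gives $\mathbb E[M^vM^u]=-\langle\mathcal Pv,u\rangle$, and hence
$$\langle\mathcal Pv,u\rangle=\mathbb E[(A_1Lv-Bv)M^u].\tag{6.2}$$
By (3.4), this identity extends by continuity to compactly supported distributions $v$.

**Proof of Theorem 2.** Apply a parametrix of $L$ to $\Lambda$, and multiply by a cutoff equal to $1$ near $\operatorname{supp}\Lambda$. By pseudolocality, this gives a compactly supported distribution $v$ with $\Lambda=Lv+f$ and $f\in C_c^\infty$.

For $0<t\le t_1$ we have $\mathbb E[\Lambda(X_t)M^u]=0$. This is the martingale property when $\Lambda$ is smooth, and it follows in general by approximation. Therefore (6.2) becomes
$$\langle\mathcal Pv,u\rangle=\mathbb E[(A\Lambda)M^u]-\mathbb E[(Bv+A_1f)M^u]\qquad(u\in C_c^\infty).\tag{6.3}$$

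Suppose that $v\in H_r^\tau$, which is true for some $\tau$. Then $Bv+A_1f\in\mathbb D_r^\tau$ by (3.4). Put $\eta=\gamma_d(r',r')>0$. By (6.3) and (6.1), for $u$ supported in any fixed compact set,
$$|\langle\mathcal Pv,u\rangle|\lesssim\|M^u\|_{p',-\alpha}+\|u\|_{H_{r'}^{2-\tau-\eta}}.\tag{6.4}$$
Since $(r',p',\gamma)$ is admissible, (6.1) bounds the first term by $C\|u\|_{H_{r'}^{2-\alpha-\gamma}}$. Thus $\mathcal Pv\in H_r^{\tau_1-2}$, where $\tau_1=\min(\tau+\eta,\alpha+\gamma)$. Elliptic regularity gives $v\in H_r^{\tau_1}$.

After finitely many repetitions we obtain $v\in H_r^{\alpha+\gamma}$, so $\Lambda\in H_r^{\alpha+\gamma-2}$. The stated equivalence follows by taking $r=2$ and $\gamma=1$, both here and in Theorem 1. ∎

**Proof of Theorem 3.** Put $\Lambda=\partial^\beta\delta_y$ and $k=|\beta|$. The definitions give
$$\gamma_d(r,p)=d/r'+\alpha_d(p)\quad\text{for }r\le\min(2,p),\qquad\alpha_d(p)+\alpha_d(p')=2-d .$$

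*Membership.* Take $r=\min(2,p)$. By (2.6) and Theorem 1, $A\Lambda\in\mathbb D_p^\alpha$ for every $\alpha<\alpha_d(p)-k$. Here we use part (a) if $t_0>0$ and part (c) if $t_0=0$ and $y\ne x$. In the remaining case $d=1$, $k=0$ we use part (b), which applies because $-1/r'>1/r-2$.

*Non-membership, unless $d=2$ and $p<2$.* Suppose that $A\Lambda\in\mathbb D_p^\alpha$. Take $r'=\min(2,p')$ and $\gamma=d/r+\alpha_d(p')$. Then $(r',p',\gamma)$ is admissible. Theorem 2 and (2.6) give $\alpha+\gamma-2<-k-d/r'$, which is $\alpha<\alpha_d(p)-k$.

*Non-membership for $d=2$ and $p<2$.* We must rule out $A\Lambda\in\mathbb D_p^{-k}$. Suppose that it holds, and let $v$ be as in the previous proof. By (2.6), $v\in H_2^{1/2-k}$. Since $\mathcal P-2GL$ has order one, $\mathcal Pv-2G\Lambda\in H_2^{-1/2-k}$. The derivation of (6.4) did not use the admissibility hypothesis of Theorem 2. Applying it with $r=2$ and $\tau=1/2-k$ gives
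$$|\partial^\beta(Gu)(y)|\lesssim\|M^u\|_{p',k}+\|u\|_{H_2^{k+1}}\tag{6.5}$$
for smooth $u$ supported in the unit disc about $y$.

Let $\chi$ be smooth, supported in $\{|z|<1\}$, and equal to $1$ on $\{|z|\le1/2\}$. Put
$$u_n(z)=\frac{(z-y)^\beta}{\beta!}\cdot\frac1n\sum_{j=n+1}^{2n}\chi(2^j(z-y)),\qquad f_n=\sum_{|\beta'|\le k+1}|\partial^{\beta'}u_n|^2 .$$
Then $\partial^\beta(Gu_n)(y)=G(y)>0$.

Let $S_j$ be the disc of radius $2^{-j}$ about $y$. The derivatives of $(z-y)^\beta\chi(2^j(z-y))$ of order at most $k$ are bounded uniformly in $j$. Those of order $k+1$ are $O(2^j)$ and vanish outside $S_j\setminus S_{j+1}$. These annuli are disjoint, so
$$f_n\lesssim1_{S_n}+n^{-2}\sum_{j=n+1}^{2n}4^j1_{S_j}.$$
By (2.4), $\kappa(1_{S_j})\lesssim j4^{-j}$. Therefore $\|f_n\|_{L^1}\lesssim1/n$ and $\kappa(f_n)\lesssim1$. In particular $\|u_n\|_{H_2^{k+1}}\to0$.

By (2.2), Meyer's inequalities and (3.2), there is a weight $Y$ on $[t_1,T]$, independent of $n$, such that
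$$\|M^{u_n}\|_{p',k}^2\lesssim\Big\|\int_{t_1}^Tf_n(X_t)|Y_t|^2dt\Big\|_{p'/2}.$$
By (3.6), the right side is at most $C\|f_n\|_{L^1}^{1/p'}\kappa(f_n)^{1/p}$, which tends to $0$. This contradicts (6.5). ∎

## References

[AK] T. Amaba, M. Kratz, *Regularization effects of time integration on Gaussian process functionals*, arXiv:2508.07665.

[AR] T. Amaba, Y. Ryu, *Distributional Itô's formula and regularization of generalized Wiener functionals*, ALEA 15 (2018), 703–753; arXiv:1607.03596.

[Ar] D. G. Aronson, *Non-negative solutions of linear parabolic equations*, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607–694.

[ARZ] H. Airault, J. Ren, X. Zhang, *Smoothness of local times of semimartingales*, C. R. Acad. Sci. Paris Sér. I 330 (2000), 719–724.

[Bz] M. Bézard, *Régularité $L^p$ précisée des moyennes dans les équations de transport*, Bull. Soc. Math. France 122 (1994), 29–76.

[FJ] M. Frazier, B. Jawerth, *A discrete transform and decompositions of distribution spaces*, J. Funct. Anal. 93 (1990), 34–170.

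[ImW] P. Imkeller, F. Weisz, *The asymptotic behaviour of local times and occupation integrals of the $N$-parameter Wiener process in $\mathbb R^d$*, Probab. Theory Related Fields 98 (1994), 47–75.

[IW] N. Ikeda, S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed., North-Holland, 1989.

[LO] S. Lou, C. Ouyang, *Local times of stochastic differential equations driven by fractional Brownian motions*, arXiv:1602.07272.

[NV] D. Nualart, J. Vives, *Smoothness of Brownian local times and related functionals*, Potential Anal. 1 (1992), 257–263.

[St1] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton, 1970.

[St2] E. M. Stein, *Harmonic Analysis*, Princeton, 1993.

[SW] E. M. Stein, G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton, 1971.

[Ta] S. Takanobu, *Multidimensional Brownian local times in the Malliavin calculus* (in Japanese), RIMS Kôkyûroku 1351 (2004).

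[Tr] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.

[Ue] H. Uemura, *Tanaka formula for multidimensional Brownian motions*, J. Theoret. Probab. 17 (2004), 347–366.

[Wa] S. Watanabe, *Fractional order Sobolev spaces on Wiener space*, Probab. Theory Related Fields 95 (1993), 175–198.
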